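\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\\}

\title[Orowan's law for arbitrary periodic potentials]{Orowan's law for arbitrary periodic potentials:\\ optimal error and the whole range of stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the effective Hamiltonian $\Hb(p,L)$ of the one-dimensional Peierls-Nabarro model, where $p$ is the dislocation density and $L$ is the stress. We prove Orowan's law $\Hb\sim c_0|p|L$ for every non-constant periodic $C^{1,1}$ potential and every order of the fractional Laplacian, with no relation between the small parameters $p$ and $L$. For the half Laplacian the relative error is $O(|p|+|L|)$, and both terms are optimal. At any positive stress, $\Hb/|p|$ increases as the density decreases, and we identify its limit. For non-degenerate potentials we compute the first corrections to the law.
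\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

In the Peierls-Nabarro model, straight dislocations in a slip plane are the transitions of a phase function between the wells of a periodic potential $W$. Elastic interactions are described by the operator $\I=-(-\p_x^2)^s$, $0<s<1$, that is,
\begin{equation}\label{levy}
\I[u](x)=C_s\int_0^\infty\frac{u(x+z)+u(x-z)-2u(x)}{z^{1+2s}}\,dz,\qquad C_s=\frac{\Gamma(1+2s)\sin\pi s}{\pi}.
\end{equation}
The physical case is $s=1/2$. Throughout the paper we assume
\begin{equation}\label{W0}
W\in C^{1,1}(\R)\text{ is $1$-periodic and not constant.}
\end{equation}
At large scale, the plastic strain velocity is a function $\Hb$ of the dislocation density $p$ and of the stress $L$. This function is defined through the cell problem
\begin{equation}\label{cell}
\p_\tau v=\I[v(\tau,\cdot)]+L-W'(v)\quad\text{in }\R^+\times\R,\qquad v(0,y)=py.
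\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{mp1}, \cite[Theorem 1.1]{pv}}]
For all $p,L\in\R$, problem \eqref{cell} has a unique viscosity solution, and $v(\tau,y)/\tau$ converges as $\tau\to+\infty$ to a constant $\Hb(p,L)$.
\end{thm}

Orowan's law predicts that $\Hb(p,L)\simeq c_0|p|L$. It has been derived for potentials $W\in C^{4,\beta}$ such that
\begin{equation}\label{W1}
W=0\text{ on }\Z,\qquad W>0\text{ on }\R\setminus\Z,\qquad \al=W''(0)>0,
\end{equation}
in the form
\begin{equation}\label{old}
\delta^{-1-2s}\,\Hb(\delta p_0,\delta^{2s}L_0)\to c_0|p_0|L_0\quad\text{as }\delta\to0^+ .
\end{equation}
This is due to Monneau and Patrizi \cite{mp2} for $s=1/2$. Patrizi and Valdinoci \cite{pv} extended it to all $s$, with $W$ even when $s<1/2$. Patrizi and Sangsawang \cite{ps} later obtained the corresponding macroscopic equation directly from the Peierls-Nabarro model. To our knowledge, \eqref{old} is the best available result on $\Hb$ at low density. It ties the stress to the density, gives no rate, and excludes degenerate wells and dislocations that split into partials.

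\subsection{Main results}

Let $(a_j,b_j)$ be the connected components of $\{W>\min W\}$, one for each class modulo $\Z$. There may be infinitely many.

\begin{thm}[Orowan's law for every potential]\label{main}
Assume \eqref{W0} and let $s\in(0,1)$. For each $j$, the equation $\I[\phi_j]=W'(\phi_j)$ has an increasing solution with limits $a_j$ and $b_j$, unique up to translations. The number
$$c_0=\Big(\sum_j\int_\R(\phi_j')^2\Big)^{-1}$$
is positive and finite, and
$$\frac{\Hb(p,L)}{|p|L}\to c_0\quad\text{as }(p,L)\to(0,0),\quad pL\ne0 .$$
\end{thm}

In the physical case we obtain the optimal error, with no further hypothesis.

\begin{thm}[Optimal error]\label{rate}
Assume \eqref{W0} and let $s=1/2$. There is $C=C(W)$ such that, for all $p\neq0$ and $L\ne0$,
\begin{equation}\label{rateeq}
-C|L|\le\frac{|p|L}{\Hb(p,L)}-\frac1{c_0}\le|p|+C|L| .
\end{equation}
\end{thm}

The coefficient $1$ of $|p|$ cannot be lowered, even for small $p$. The term $C|L|$ cannot be replaced by $o(|L|)$ on either side, even for analytic potentials satisfying \eqref{W1}. Both facts are proved in Section \ref{sharp}.

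Our next result concerns stresses that are not small. It involves the traveling wave equation
\begin{equation}\label{tw}
cu'=\I[u]+L-W'(u)\quad\text{in }\R .
\end{equation}
A \emph{front} with speed $c$ and stress $L$ is a continuous, non-decreasing, non-constant solution of \eqref{tw} with oscillation at most $1$. We will see that fronts have positive derivative. A \emph{terrace} is a family of fronts $\varphi_j$ with the same $c$ and $L$, such that the intervals $\varphi_j(\R)+k$, $k\in\Z$, are pairwise disjoint and $W'=L$ outside their union. We state the result for $L>0$. Negative stresses follow by changing $u(x)$ into $-u(-x)$ and $W$ into $W(-\,\cdot)$.

\begin{thm}[The whole range of stresses]\label{all}
Assume \eqref{W0}, and let $s\in(0,1)$ and $L>0$.
\begin{itemize}
\item[(i)] The ratio $\Hb(p,L)/|p|$ is a strictly decreasing function of $|p|>0$. In particular it has a limit $c_*(L)\in(0,+\infty]$ as $p\to0$.
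\item[(ii)] $c_*(L)$ is the least speed of a terrace with stress $L$, and is $+\infty$ if there is no such terrace. It is finite for $L<\max W'$ and infinite for $L>\max W'$. Moreover $c_*(L)/L\to c_0$ as $L\to0$.
\item[(iii)] If $s=1/2$, then for all $p\ne0$
$$|p|\,c_*\big(L-\Hb(p,L)\big)\le\Hb(p,L)<|p|\,c_*(L).$$
\end{itemize}
\end{thm}

Thus the strain velocity is asymptotically proportional to the density at every stress below $\max W'$, and at no stress above it. When $L-W'$ has two zeros per period, both simple, a terrace is a single front between consecutive stable zeros (by \eqref{frontid} below, no front ends at an unstable one). In that case $c_*(L)$ is the speed of the bistable front studied in \cite{chmaj,gz}, which for $s=1/2$ solves Weertman's equation \cite{josien}. See \cite{am} for the velocity diagram of discrete models.

Finally, assume \eqref{W1}. There is then a single layer $\phi$, which we normalize by $\phi(0)=1/2$. Consider the linear problem
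\begin{equation}\label{corr}
-\I[\Theta']+(W''(\phi)\Theta)'=g,\qquad\Theta\in C^1(\R),\quad\Theta'\in L^\infty(\R),\quad\Theta(0)=0 .
\end{equation}

\begin{thm}[First corrections]\label{exp}
Let $s\in(0,1)$ and let $W\in C^3(\R)$ satisfy \eqref{W0} and \eqref{W1}. Problem \eqref{corr} has a unique solution $\omega$ for $g=1$ and a unique solution $\chi$ for $g=-c_0\phi''$. As $(p,L)\to(0,0)$ with $pL\neq0$,
$$\frac{|p|L}{\Hb(p,L)}=\frac1{c_0}+A|p|^{1+2s}+BL+o\big(|p|^{1+2s}+|L|\big),$$
where, $\zeta$ being the Riemann zeta function,
$$A=4C_s\,\zeta(1+2s)\int_\R\phi'\omega'>0,\qquad B=2\int_\R\phi'\chi' .$$
If $W$ is even, then $B=0$.
\end{thm}

For $s\ne1/2$ and potentials outside the scope of Theorem \ref{exp}, we prove convergence but no rate.

Let us indicate what is borrowed. The existence of layers for smoother potentials is due to Cabr\'e and Sol\`a-Morales \cite{csm} and to Cabr\'e and Sire \cite{cs}. They also prove uniqueness when $W$ is convex near the wells; see \cite{ddpv} for degenerate wells, and \cite{ccelm} for a convexity approach with integrable kernels. Our periodic waves are hull functions, in the spirit of \cite{fim,mp2}. Terraces and the comparison of steepness come from local parabolic equations, see \cite{dgm}. Planar nodal arguments in the extension of \cite{cas} were used by Frank and Lenzmann \cite{fl} for an eigenvalue problem. Up to a constant and a multiple of $\phi'$, the function $\chi$ is the corrector of Gonz\'alez and Monneau \cite{gm}.

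\subsection{Organization of the article}

Section \ref{s2} explains the method and deduces the theorems from five propositions. Section \ref{s3} constructs the waves and studies their limit at low density. Sections \ref{s4}, \ref{s5} and \ref{s6} contain the steepness comparison, the estimates for the half Laplacian and the expansion. The appendix (Section \ref{app}) proves two technical lemmata and the optimality of \eqref{rateeq}.

\section{Ideas and proofs of the main theorems}\label{s2}

\subsection{Heuristic}

The proofs of \eqref{old} build an approximate solution by adding translates of the layer. We work instead with an exact periodic solution $u$ of \eqref{tw}. Multiplying \eqref{tw} by $u'$ shows that $L=cm$, where $m$ is the integral of $(u')^2$ over a period. So $m$ is the drag coefficient of one dislocation, and $|p|L/\Hb=m$ exactly. At low density and low stress, $u$ breaks into the layers $\phi_j$ and their drags add up to $1/c_0$. At a fixed speed, a denser wave is steeper at every level, so its drag is larger. This gives the monotonicity in Theorem \ref{all}.

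\subsection{The waves used in the proofs}

A \emph{periodic wave} of density $p>0$ is a continuous non-decreasing solution of \eqref{tw} with $u(x+T)=u(x)+1$, where $T=1/p$. A \emph{wave} is a periodic wave or a front, and fronts have density $0$. Solutions are meant in the sense of distributions; by Lemma \ref{reg} they are classical and satisfy $u'>0$. The \emph{slope} of a wave is the function $q=u'\circ u^{-1}$, defined on its range. For a periodic wave,
\begin{equation}\label{mq}
m:=\int_0^T(u')^2dx=\int_0^1q(\xi)\,d\xi,\qquad\int_0^1\frac{d\xi}{q(\xi)}=\frac1p .
\end{equation}
The slope $q$ of a terrace is the $1$-periodic function equal to the slope of $\varphi_j$ on $\varphi_j(\R)$, and to $0$ outside the translates of these intervals. Its drag is $m=\int_0^1q=\sum_j\int(\varphi_j')^2$.

\begin{prop}[Periodic waves]\label{P1}
For $p>0$ and $c\in\R$, there is a unique stress $L=\Lambda(p,c)$ for which a periodic wave of density $p$ and speed $c$ exists. The wave is unique up to translations, and its drag $m(p,c)$ is continuous in $c$. The map $\Lambda(p,\cdot)$ is an increasing bijection of $\R$, and
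\begin{equation}\label{key}
\Lambda(p,c)=c\,m(p,c),\qquad\Hb(\pm p,\Lambda(p,c))=cp .
\end{equation}
\end{prop}

\begin{prop}[Low density limit]\label{P2}\mbox{}
\begin{itemize}
\item[(i)] Every terrace satisfies $0<m<\infty$ and $L=cm$.
\item[(ii)] Let $p_n\to0$ and $\Lambda(p_n,c_n)\to L\in(\min W',\max W')$. Then $c_n$ is bounded.
\item[(iii)] Let $p_n\to0$, $c_n\to c$ and $\Lambda(p_n,c_n)\to L$. Along a subsequence, $m(p_n,c_n)$ converges to the drag of a terrace with speed $c$ and stress $L$.
\item[(iv)] The layers $\phi_j$ exist and are unique up to translations. They form the only terrace with $c=L=0$, up to translating each front in $x$ and adding integers to it.
\end{itemize}
\end{prop}

\begin{prop}[Steepness]\label{P3}
Let $u_1,u_2$ be waves with the same speed, arbitrary stresses, and densities $0\le p_1<p_2$. Then their slopes satisfy $q_1\le q_2$ on the range of $u_1$.
\end{prop}

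In view of \eqref{mq}, it follows that $m(p,c)$ is strictly increasing in $p$. Moreover, $m(p,c)$ is at least the drag of any terrace with speed $c$.

\begin{prop}[The half Laplacian]\label{P4}
Let $s=1/2$.
\begin{itemize}
\item[(i)] For $0<p_1<p_2$ and $c\in\R$, we have $m(p_2,c)\le m(p_1,c)+p_2$.
\item[(ii)] If $\|W''\|_\infty\le1/2$ and $|c|\le p\le1$, then $|m(p,c)-m(p,0)|\le C|c|$, with an absolute constant $C$.
\end{itemize}
\end{prop}

\begin{prop}[Expansion of the drag]\label{P5}
Under the assumptions of Theorem \ref{exp}, $\omega$ and $\chi$ exist and are unique, $A>0$, and $B=0$ for even $W$. As $p\to0^+$ and $L=\Lambda(p,c)\to0$,
$$m(p,c)=1/c_0+Ap^{1+2s}+BL+o(p^{1+2s}+|L|).$$
\end{prop}

\subsection{Proof of Theorems \ref{main}--\ref{exp}}

We may take $p>0$. Let $c(p,\cdot)$ be the inverse of $\Lambda(p,\cdot)$. By \eqref{key},
\begin{equation}\label{dict}
\Hb(p,L)=p\,c(p,L),\qquad\frac{pL}{\Hb(p,L)}=m(p,c(p,L))\quad(L\ne0).
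\end{equation}
In particular, Theorem \ref{exp} follows from Proposition \ref{P5}.

\step{Proof of Theorem \ref{main}.}
The statements on $\phi_j$ and $c_0$ are parts (i) and (iv) of Proposition \ref{P2}. Let $(p_n,L_n)\to(0,0)$ and $c_n=c(p_n,L_n)$. Since $\min W'<0<\max W'$, parts (ii) and (iii) apply. Along a subsequence, $m(p_n,c_n)$ converges to the drag of a terrace with zero stress. Its speed is zero by (i), so its drag is $1/c_0$ by (iv). We conclude by \eqref{dict}.\qed

\step{Proof of Theorem \ref{rate}.}
The dilation $u\mapsto u(\cdot/\mu)$ leaves $c$ unchanged and divides $W$, $L$, $p$, $m$ and $1/c_0$ by $\mu$. So we may assume $\|W''\|_\infty\le1/2$. Let $m_*(c)=\lim_{p\to0}m(p,c)$. By Propositions \ref{P2}, \ref{P3} and \ref{P4}(i),
$$m_*(0)=1/c_0,\qquad m_*(c)\le m(p,c)\le m_*(c)+p .$$
Proposition \ref{P4}(ii) with $p=|c|$ gives $|m_*(c)-1/c_0|\le C|c|$ for $|c|\le1$. Since $m_*$ is bounded by Lemma \ref{reg}, we have $|m_*(c)-1/c_0|\le C\min(|c|,1)$ for all $c$.

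Choose $c_1\in(0,1]$ such that $m_*\ge1/(2c_0)$ on $[-c_1,c_1]$. By \eqref{key} and the monotonicity of $\Lambda(p,\cdot)$, we get $|\Lambda(p,c)|\ge\min(|c|,c_1)/(2c_0)$. Hence $|m_*(c)-1/c_0|\le C|\Lambda(p,c)|$ for all $p$ and $c$, and \eqref{rateeq} follows from \eqref{dict}.\qed

\step{Proof of Theorem \ref{all}.}
For $c>0$, the stress $\Lambda(p,c)=c\,m(p,c)$ is strictly increasing in both variables. Hence $c(p,L)$ is strictly decreasing in $p$, which is (i).

Consider a terrace with stress $L$, speed $c$ and drag $m$. Then $c>0$, and $\Lambda(p,c)\ge cm=L$ for every $p$. Thus $c(p,L)\le c$, and $c_*(L)\le c$. Conversely, if $c_*(L)$ is finite, Proposition \ref{P2}(iii) gives a terrace with speed $c_*(L)$. Finiteness for $L<\max W'$ is Proposition \ref{P2}(ii). For $L>\max W'$ there is no terrace, because $W'=L$ at the endpoints of the ranges. The behavior as $L\to0$ follows from Theorem \ref{main}. This proves (ii).

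For (iii), let $c=c(p,L)$. Since $u'$ is not constant, $m(p,c)>p$, and so $L-cp>0$. For $p_1<p$, Proposition \ref{P4}(i) gives $\Lambda(p_1,c)\ge L-cp$, that is, $c(p_1,L-cp)\le c$. Letting $p_1\to0$ gives the lower bound. The upper bound follows from (i).\qed

\section{Preliminary results and proofs of Propositions \ref{P1} and \ref{P2}}\label{s3}

\subsection{Preliminary results}

Fix $\gamma$ with $\max(0,2s-1)<\gamma<\min(1,2s)$, and $K\ge\|W''\|_\infty$. Let $E_t>0$ be the kernel of $e^{t\I}$. For $\kappa>0$ set
$$G_{\kappa,c}=\int_0^\infty e^{-\kappa t}E_t(\cdot-ct)\,dt>0 .$$
For bounded $g$, the only bounded solution of $(\kappa+c\p_x-\I)v=g$ is $v=G_{\kappa,c}*g$. Since $\|E_t(\cdot+h)-E_t\|_{L^1}\le C(|h|t^{-1/2s})^\gamma$, we have
\begin{equation}\label{holder}
[G_{\kappa,c}*g]_{C^\gamma}\le C\|g\|_\infty,\quad\text{with $C$ independent of $c$.}
\end{equation}
In this section $\kappa=K+1$ and $G=G_{\kappa,c}$.

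\begin{lem}[Regularity]\label{reg}
Every wave satisfies $u'>0$ and $\|u'\|_{C^\gamma(\R)}\le C(s,K)(1+p)$. If $W\in C^3$ and $p\le1$, then also $\|u''\|_{C^\gamma(\R)}\le C(s,W)$.
\end{lem}

\begin{proof}
For $0<h\le1$, the bounded function $u_h=u(\cdot+h)-u\ge0$ satisfies $u_h=G*(bu_h)$ for some function $b$ with $1\le b\le2K+1$. So $[u_h]_{C^\gamma}\le C\|u_h\|_\infty$. The mean of $u_h$ over an interval of length $r\le1$ is at most $(1+p)h/r$. Hence
$$\|u_h\|_\infty\le Cr^\gamma\|u_h\|_\infty+(1+p)h/r .$$
Choosing $r$ small gives $\|u_h\|_{C^\gamma}\le C(1+p)h$, which is the first estimate. Moreover $u'\ge G*u'>0$. If $W\in C^3$, then $u_h'=G*(O(1)u_h'+O(h))$, and the means of $u_h'$ are $O(h/r)$. The same argument gives $\|u_h'\|_{C^\gamma}\le Ch$.
\end{proof}

The oscillation of $u-px$ is at most $1$. Thus, for $p\le1$,
\begin{equation}\label{second}
|u(x+z)+u(x-z)-2u(x)|\le C\min(|z|^{1+\gamma},1).
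\end{equation}
So \eqref{tw} holds pointwise, and it passes to locally uniform limits of waves by dominated convergence. The same is true for any bounded range of $p$.

\begin{lem}[Fronts]\label{front}
A front $\varphi$ with range $(a,b)$ satisfies, for all $x\in\R$,
\begin{equation}\label{frontid}
\int_a^b(L-W')=c\int_\R(\varphi')^2,\qquad\int_{\varphi(x)}^b(L-W')>c\int_x^\infty(\varphi')^2 .
\end{equation}
Two fronts with $c=L=0$ and the same range are translates of each other.
\end{lem}

\begin{proof}
Let $\I^\ep$ be defined by \eqref{levy} with the integral restricted to $z>\ep$. For a bounded, non-decreasing Lipschitz function $\psi$,
$$\I^\ep[\psi](x)=\int_\R k_\ep(y-x)\psi'(y)\,dy,\qquad k_\ep(z)=\frac{C_s}{2s}\,\frac{\operatorname{sgn}z}{\max(|z|,\ep)^{2s}} .$$
Since $k_\ep$ is odd and bounded,
\begin{equation}\label{anti}
\int_\R\psi'\,\I^\ep[\psi]=0,\qquad\int_x^\infty\psi'\,\I^\ep[\psi]=-\iint_{y<x<z}k_\ep(z-y)\psi'(y)\psi'(z)\,dy\,dz .
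\end{equation}
The last double integral increases as $\ep$ decreases, and $\I^\ep[\varphi]\to\I[\varphi]$ uniformly. Multiplying \eqref{tw} by $\varphi'$ therefore gives \eqref{frontid}.

Now let $\varphi_1,\varphi_2$ be fronts with $c=L=0$ and range $(a,b)$. Put $\psi=\max(\varphi_1,\varphi_2)$, $S_1=\{\varphi_1\ge\varphi_2\}$ and $S_2=\R\setminus S_1$. By \eqref{anti},
$$0=\sum_{i=1,2}\int_{S_i}\psi'\,\I^\ep[\varphi_i]+\sum_{i=1,2}\int_{S_i}\psi'\,\I^\ep[\psi-\varphi_i].$$
As $\ep\to0$, the first sum tends to $\int\psi'W'(\psi)=W(b)-W(a)=0$. The function $\psi-\varphi_i$ is non-negative and vanishes on $S_i$. So the second sum is non-negative and increases as $\ep$ decreases, and therefore it vanishes. It would be positive if $\varphi_1-\varphi_2$ changed sign. Hence any translates of $\varphi_1$ and $\varphi_2$ are ordered.

Normalize so that $\varphi_1(0)=\varphi_2(0)$. Then $\varphi_1(\cdot-\tau)\le\varphi_2\le\varphi_1(\cdot+\tau)$ for all $\tau>0$, and $\varphi_1=\varphi_2$.
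\end{proof}

\subsection{Proof of Proposition \ref{P1}}\mbox{}

\step{Step 1: existence.}
Let $\mathcal C$ be the set of continuous $T$-periodic functions $v$ with zero mean such that $u=px+v$ is non-decreasing. It is closed, bounded and convex. Denoting by a bar the mean over a period, define
$$\Phi(v)=G*\big(\kappa v-W'(u)+\overline{W'(u)}\big).$$
The increments of $px+\Phi(v)$ are the convolutions of $G$ with those of the non-decreasing function $\kappa u-W'(u)$. Hence $\Phi(\mathcal C)\subset\mathcal C$. The map $\Phi$ is continuous, and compact by \eqref{holder}. Schauder's theorem gives a fixed point, that is, a periodic wave with $L=cp+\overline{W'(u)}$.

\step{Step 2: uniqueness and continuity.}
Let $u_1,u_2$ be waves of density $p$ with $c_1\ge c_2$ and $L_1\le L_2$. Translate them so that $u_2\ge u_1$, with equality at some $x_0$. Then
$$0\le\I[u_2-u_1](x_0)=(c_2-c_1)u_1'(x_0)-(L_2-L_1)\le0 .$$
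So $u_1=u_2$, $c_1=c_2$ and $L_1=L_2$. This proves uniqueness and the strict monotonicity of $\Lambda(p,\cdot)$.

By Lemma \ref{reg} and uniqueness, $\Lambda$ and $m$ are continuous in $c$. For the same reason they are continuous under uniform convergence of $W'$ with $K$ fixed. Since $|\Lambda-cp|\le\|W'\|_\infty$, the map $\Lambda(p,\cdot)$ is onto.

\step{Step 3: proof of \eqref{key}.}
Multiply \eqref{tw} by $u'$ and integrate over a period. We have $\int_0^Tu'\,\I[u]=0$ by Parseval's identity, so $L=cm$. The functions $u(\pm y+c\tau)+k$, $k\in\Z$, solve the equation in \eqref{cell}, and at $\tau=0$ they lie at a bounded distance from $\pm py$. The comparison principle gives $\Hb(\pm p,L)=cp$.\qed

\subsection{Proof of Proposition \ref{P2}}\mbox{}

\step{Step 1: proof of (i).}
A terrace is not empty, because $W$ is not constant. Its slope is bounded by Lemma \ref{reg}. Summing the first identity in \eqref{frontid} over the fronts gives $cm=\int_0^1(L-W')=L$.

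\step{Step 2: proof of (ii).}
Let $u_n$ be the corresponding waves, and suppose that $c_n\to+\infty$ along a subsequence. Then $m(p_n,c_n)\to0$ by \eqref{key}, so $u_n'\to0$ uniformly by Lemma \ref{reg}. By \eqref{second}, $\I[u_n]\to0$ uniformly. At a point where $W'(u_n)=\max W'$, equation \eqref{tw} gives $0\le o(1)+L-\max W'$, which is false. The case $c_n\to-\infty$ is symmetric.

\step{Step 3: proof of (iii).}
Let $q_n$ be the slope of $u_n$, and let $u_{n,\xi}$ be the translate of $u_n$ that equals $\xi$ at the origin. Along a subsequence, $u_{n,\xi}$ converges in $C^1_{loc}$ for every rational $\xi$. Each limit $\varphi_\xi$ is either a front or the constant $\xi$.

If $u_{n,\xi}$ converges to a front $\varphi$ and $\xi'\in\varphi(\R)$, then $u_{n,\xi'}$ converges to a translate of $\varphi$. Hence two fronts among the $\varphi_\xi$ either are translates or have disjoint ranges. Also $\varphi_{\xi+1}=\varphi_\xi+1$. Let $O$ be the union of the ranges of these fronts. On $O$, the functions $q_n$ converge pointwise to the slopes of the fronts.

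Let $\xi\notin O$. Any limit point of $u_{n,\xi}$ is constant. Otherwise its range would contain a rational $\xi'$, it would be a translate of $\varphi_{\xi'}$, and $\xi$ would belong to $O$. Therefore $W'(\xi)=L$ and $q_n(\xi)\to0$. So the fronts form a terrace, and $\int_0^1q_n$ converges to its drag by dominated convergence.

\step{Step 4: proof of (iv).}
A terrace with $c=L=0$ exists, by (iii) with $c_n=0$. Consider any such terrace, and let $O$ be the union of its ranges and their integer translates. By \eqref{frontid}, on each component $(a,b)$ of $O$ we have $W>W(a)=W(b)$. Since $W'=0$ outside $O$, the integral of $W'$ between any two points of $\R\setminus O$ vanishes. Thus $W$ is constant on $\R\setminus O$ and larger on $O$, which means that $O=\{W>\min W\}$. Uniqueness follows from Lemma \ref{front}.\qed

\section{Proof of Proposition \ref{P3}}\label{s4}

\noindent{\bf Step 1: extension to the half-plane.}\\
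Let $P_y(x)=d_sy^{2s}(x^2+y^2)^{-\frac12-s}$, with $\int P_y=1$, be the Poisson kernel of the operator $\dv(y^{1-2s}\nabla\,\cdot)$, see \cite{cas}. If $L_i$ is the stress of $u_i$, set
$$U_i(x,y)=p_ix+P_y*(u_i-p_ix)+\frac{d_s}{C_s}L_i\,y^{2s}.$$
Then $\dv(y^{1-2s}\nabla U_i)=0$ for $y>0$. Moreover $\p_xU_i>0$, and $\p_xU_i\to p_i$ uniformly as $y\to\infty$. By dominated convergence and \eqref{tw},
\begin{equation}\label{neumann}
\lim_{y\to0}\frac{U_i(x,y)-u_i(x)}{y^{2s}}=\frac{d_s}{C_s}\big(\I[u_i]+L_i\big)=\frac{d_s}{C_s}\big(cu_i'+W'(u_i)\big).
\end{equation}
Thanks to the last term in $U_i$, both functions satisfy the same boundary condition.

Suppose that $q_2(\xi)<q_1(\xi)$ for some $\xi$. Translate so that $u_1(0)=u_2(0)=\xi$, and put
$$D_\tau(x,y)=U_2(x+\tau,y)-U_1(x,y).$$
There are $x_-<0<x_+$ with $D_0(x_-,0)>0>D_0(x_+,0)$. Choose $Y$ such that $\p_xD_\tau>0$ for $y\ge Y$ and all $\tau$. Then choose $R>|x_\pm|$ such that $\pm D_0(\pm R,y)>0$ for $0\le y\le Y$. Let $Q=[-R,R]\times[0,Y]$, and let $\Gamma$ be the union of its top and lateral sides.

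\step{Step 2: every component of $Q\cap\{D_0\neq0\}$ meets $\Gamma$.}
Suppose that a component $\Omega$ of $Q\cap\{D_0<0\}$ does not meet $\Gamma$. The function $D_\tau$ is strictly increasing in $\tau$ and tends to $+\infty$ uniformly on $Q$. So there is $\tau>0$ with $\min_{\overline\Omega}D_\tau=0$. On $\overline\Omega\setminus\Omega$ we have $D_\tau>D_0=0$. Hence the minimum is attained at a point $z_0\in\Omega$, and $D_\tau\ge0$ in a neighborhood of $z_0$ in the closed half-plane.

For $y>0$, the function $D_\tau$ is analytic and not identically zero. By the strong maximum principle, it is positive at the points of this neighborhood with $y>0$. Therefore $z_0=(x_0,0)$. At this point $u_2(x_0+\tau)=u_1(x_0)$ and $u_2'(x_0+\tau)=u_1'(x_0)$. So \eqref{neumann} gives $D_\tau(x_0,y)=o(y^{2s})$.

On the other hand, the function
$$\beta(x,y)=y^{2s}\Big(\frac{r^2}2-(x-x_0)^2+\frac{y^2}{2+2s}\Big)$$
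solves $\dv(y^{1-2s}\nabla\beta)=0$. It is non-positive on the bottom and lateral sides of $[x_0-r,x_0+r]\times[0,r]$. For small $r$, $D_\tau$ is positive on the top side. The maximum principle gives $D_\tau\ge\ep\beta$ in this rectangle for some $\ep>0$, a contradiction.

Components of $Q\cap\{D_0>0\}$ are treated in the same way, with $\tau<0$.

\step{Step 3: conclusion.}
The set $\Gamma\cap\{D_0<0\}$ is an arc containing $(-R,0)$, and $\Gamma\cap\{D_0>0\}$ is an arc containing $(R,0)$. By Step 2, there is a path in $Q\cap\{D_0<0\}$ from $(x_+,0)$ to $(-R,0)$, and a path in $Q\cap\{D_0>0\}$ from $(x_-,0)$ to $(R,0)$. Since $-R<x_-<x_+<R$, these paths must meet, which is impossible.\qed

\section{Proof of Proposition \ref{P4}}\label{s5}

Here $s=1/2$. A periodic function $w(x)$ and its bounded harmonic extension $w(x,y)=P_y*w(x)$ are denoted by the same letter, so that $\I[w]=\p_yw(\cdot,0)$. We recall that $|\nabla w|\le w/y$ when $w>0$. We will use the following lemma, proved in the appendix.

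\begin{lem}[A weighted Dirichlet problem]\label{hm}
Let $T\ge1$, and let $w>0$ be smooth and $T$-periodic with $\int_0^Tw=1$.
\begin{itemize}
\item[(a)] For every positive harmonic function $h$, we have $\dv(w^{-2}\nabla(wh))\le0$.
\item[(b)] Let $\sigma$ be the bounded solution of $\dv(w^{-2}\nabla\sigma)=0$ in $\{y>0\}$ with $\sigma=w^2$ on $\{y=0\}$. Then, with an absolute constant $C$, for all $x$,
$$\int_1^T\frac{\sigma(x,y)}{w(x,y)^2}\,\frac{dy}y\le C\Big(1+|\log w(x,1)|+\Big|\log\int_{x-1}^{x+1}w(t,0)\,dt\Big|\Big).$$
\end{itemize}
\end{lem}

\noindent{\bf Step 1: proof of (i).}\\
For a periodic wave put $f=L-W'$, so that $f(u)=cu'-\I[u]$. By Parseval's identity, $\int_0^T\I[u]^2=\int_0^T(u'-p)^2=m-p$. Changing variables, we get
$$\int_0^1\frac fq=c,\qquad\int_0^1\frac{f^2}q=(1+c^2)m-p .$$
Apply this to the waves of densities $p_1$ and $p_2$, and set $t=(m_2-m_1)/p_2\ge0$. By \eqref{key}, $f_1=f_2-ctp_2$. Since $q_1\le q_2$,
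$$(1+c^2)m_2-p_2-2c^2tp_2+c^2t^2p_2=\int_0^1\frac{f_1^2}{q_2}\le\int_0^1\frac{f_1^2}{q_1}\le(1+c^2)m_1 .$$
This means that $(t-1)(1+c^2t)\le0$. Hence $t\le1$, which is (i).

\step{Step 2: the derivative of $m$ in $c$.}
We turn to (ii). From now on, constants are absolute and norms are taken in $L^2(0,T)$. By Step 2 of the proof of Proposition \ref{P1}, we may mollify $W$ and assume that it is smooth. Then $u$ is smooth. Put
$$w=u',\qquad V=W''(u),\qquad\LL^\pm=\pm c\p_x-\I+V .$$
We have $\LL^+w=0$ and $w>0$. Apply the Krein-Rutman theorem to $g\mapsto G*((\kappa-V)g)$ on $T$-periodic functions. It shows that $w$ spans the kernel of $\LL^+$, and that the kernel of the adjoint $\LL^-$ is spanned by a smooth $\Psi>0$. We normalize $\int_0^T\Psi=1=\int_0^Tw$.

Consequently $(g,l)\mapsto\LL^+g-l$ is an isomorphism from $\{g\in H^2_{per}:\int_0^Tg=0\}\times\R$ onto $H^1_{per}$. By the implicit function theorem and uniqueness, the wave and its stress are $C^1$ functions of $c$. Differentiating \eqref{tw} in $c$ and testing against $\Psi$ gives $\p_c\Lambda=\int_0^Tw\Psi$. Since $\Lambda=cm$,
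$$c\,\p_cm=\int_0^Tw(\Psi-w).$$
By Lemma \ref{reg}, $\|w\|\le C$. So it suffices to prove that
\begin{equation}\label{goal}
\|\Psi-w\|\le C|c|\quad\text{for }0<|c|\le p\le1 .
\end{equation}

\step{Step 3: a stream function.}
Let $r=\Psi/w$ in the half-plane. Then $\dv(w^2\nabla r)=0$. On $\{y=0\}$, the equations for $w$ and $\Psi$ give
$$w^2r_y=w\Psi_y-\Psi w_y=-c\,(w\Psi)_x .$$
Hence there is a function $\Sigma$ with
$$c\,\Sigma_x=-w^2r_y,\qquad c\,\Sigma_y=w^2r_x,\qquad\Sigma=w\Psi\ \text{ on }\{y=0\}.$$
It is periodic in $x$, and it is bounded because $\nabla r$ decays exponentially in $y$. It solves $\dv(w^{-2}\nabla\Sigma)=0$. By the maximum principle and Lemma \ref{hm}(a), $0<\Sigma\le w\Psi$.

The equation reads $\Delta\Sigma=2\nabla\log w\cdot\nabla\Sigma$, with $|\nabla\log w|\le1/y$. Harnack's inequality and the interior gradient estimate give $|\nabla\Sigma|\le C\Sigma/y$. Therefore
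\begin{equation}\label{gradr}
|\nabla r|\le\frac{C|c|}y\,\frac\Sigma{w^2}\le\frac{C|c|}y\,r .
\end{equation}

\step{Step 4: $r$ is bounded.}
The functions $w$ and $\Psi$ have the same mean on the line $y=T$, so $r=1$ somewhere on it. By \eqref{gradr} and $|c|\le1/T$,
\begin{equation}\label{top}
|r(x,T)-1|\le C|c|,\qquad|\log r(x,1)|\le C|c|(1+\log T)\le C .
\end{equation}
The semigroup $S_tg=P_t*g(\cdot-ct)$ preserves positivity, and $\p_tS_tw=S_t(Vw)$. Hence $|\p_tS_tw|\le\frac12S_tw$, and $w(x,0)$ is comparable to $w(x-c,1)$. Using $|\nabla w|\le w/y$, we get
\begin{equation}\label{harnack}
C^{-1}w(x,1)\le w(x,0)\le Cw(x,1).
\end{equation}
The same holds for $\Psi$. Together with \eqref{top}, this gives $r\le C$ on $\{y=0\}$. So $\Sigma\le C\sigma$, where $\sigma$ is the function of Lemma \ref{hm}(b).

\step{Step 5: conclusion.}
Integrate the first inequality of \eqref{gradr} from $y=1$ to $y=T$. By \eqref{top}, Lemma \ref{hm}(b) and \eqref{harnack},
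$$|r(x,1)-1|\le C|c|\big(1+|\log w(x,1)|\big).$$
Let $\Xi=\Psi-w=w(r-1)$. Since $w(\cdot,1)\le C$ and $\int_0^Tw(x,1)\,dx=1$,
$$\|\Xi(\cdot,1)\|^2\le Cc^2\int_0^Tw^2(1+|\log w|)^2(x,1)\,dx\le Cc^2 .$$
It remains to return to $y=0$. By Parseval's identity, $\|g'\|=\|\I[g]\|\le\|\pm cg'-\I[g]\|$ for periodic $g$. Thus $\|w'\|\le\frac12\|w\|\le C$. Since $\LL^-\Xi=2cw'$, we also get $\|\I[\Xi]\|\le\frac12\|\Xi\|+C|c|$. Finally,
$$\|\Xi\|\le\|\Xi(\cdot,1)\|+\|\I[\Xi]\|\le\tfrac12\|\Xi\|+C|c| ,$$
and \eqref{goal} follows.\qed

\section{Proof of Proposition \ref{P5}}\label{s6}

Write $\langle x\rangle=1+|x|$. The following lemma is proved in the appendix.

\begin{lem}[Behavior of $\phi$]\label{tail}
Under the assumptions of Theorem \ref{exp}, $|x|^{1+2s}\phi'(x)\to C_s/\al$ as $|x|\to\infty$. Moreover, the only solution of \eqref{corr} with $g=0$ is $\Theta=0$.
\end{lem}

Consider a sequence of periodic waves $u$ with $p\to0$ and $L\to0$, where $L=0$ is allowed. We omit the index and normalize $u(0)=1/2$. By the proof of Proposition \ref{P2} and by Lemma \ref{reg}, $u\to\phi$ in $C^2_{loc}$, $m\to1/c_0$ and $c=(c_0+o(1))L$. Set $J=[-T/2,T/2]$, $\phi_k=\phi(\cdot-kT)$ and
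$$v=u-\phi,\qquad z=u'-\sum_{k\in\Z}\phi_k',\qquad\ep=p^{1+2s}+|L|,\qquad N=\|z\|_\infty+\ep .$$

\step{Step 1: the equation for $z$.}
The function $z$ is $T$-periodic. Differentiating the equations for $u$ and $\phi$, we find $z=G_{\al,0}*F$, where
$$F=(\al-W''(u))z-cu''-\sum_{k\in\Z}\big(W''(u)-W''(\phi_k)\big)\phi_k' .$$
By Lemma \ref{tail}, the function $p^{-1-2s}\sum_{k\ne0}\phi_k'$ is bounded on $J$. It converges locally uniformly to the constant $\rho=2C_s\zeta(1+2s)/\al$. Hence $|v'|\le CN$ and $|v|\le CN|x|$ on $J$, and
\begin{equation}\label{Fbound}
|F|\le C\ep+CN\big(|\al-W''(u)|+\langle x\rangle^{-2s}\big)\quad\text{on }J .
\end{equation}

\step{Step 2: passing to the limit.}
By \eqref{Fbound} and \eqref{holder}, $z/N$ is bounded in $C^\gamma(\R)$. Along a subsequence,
$$p^{1+2s}/N\to a,\qquad L/N\to b,\qquad v/N\to\Theta\ \text{ in }C^1_{loc},\qquad z/N\to\Theta'-a\rho .$$
Here $\Theta'$ is bounded and $\Theta(0)=0$. Moreover, boundedly and locally uniformly,
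\begin{equation}\label{Flim}
F/N\to\big((\al-W''(\phi))\Theta\big)'-bc_0\phi'' .
\end{equation}
Passing to the limit in $z=G_{\al,0}*F$, we find that $\Theta$ solves \eqref{corr} with $g=a\al\rho-bc_0\phi''$.

\step{Step 3: $N\le C\ep$.}
Suppose that $\ep/N\to0$ along a subsequence. Then $a=b=0$, and $\Theta=0$ by Lemma \ref{tail}. So $F/N\to0$ locally uniformly by \eqref{Flim}.

For $R\le x\le T-R$ we have $u(R)\le u(x)\le u(-R)+1$. Hence, if $R$ is large, $|\al-W''(u)|$ is eventually as small as we wish on $J\setminus[-R,R]$. By \eqref{Fbound}, $\|F\|_\infty/N\to0$. Then $\|z\|_\infty/N\to0$, which contradicts the definition of $N$.

\step{Step 4: the expansion.}
By Step 3, $(a,b)\ne(0,0)$. A sequence with $L=0$ gives $a>0=b$, and so proves that $\omega$ exists. A sequence with $p^{1+2s}=o(|L|)$ proves that $\chi$ exists. Both are unique by Lemma \ref{tail}, and in general $\Theta=a\al\rho\,\omega+b\chi$. Now
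$$m-\frac1{c_0}=\int_J(u'+\phi')v'-\int_{\R\setminus J}(\phi')^2 ,$$
and the last integral is $O(p^{1+4s})=o(\ep)$. The probability densities $u'\mathbf 1_J$ converge pointwise, hence in $L^1$, to the probability density $\phi'$. Since $v'/N$ is bounded on $J$,
$$\frac{m-1/c_0}N\to2\int_\R\phi'\Theta'=aA+bB .$$
Thus $m-1/c_0-Ap^{1+2s}-BL=o(N)=o(\ep)$. Every sequence has a subsequence with this property, so the expansion holds.

\step{Step 5: the constants $A$ and $B$.}
Take $L=0$, and let $q_0$ be the slope of $\phi$. Proposition \ref{P3} gives $v'\ge q_0(\phi+v)-q_0(\phi)$ wherever $0<u<1$. Dividing by $N$ and using $q_0'(\phi)=\phi''/\phi'$, we obtain $\omega'\phi'-\omega\phi''\ge0$. This function is not identically zero, since $\omega(0)=0$ and $\omega\not\equiv0$. As $\omega\phi'\to0$ at infinity, its integral equals $2\int\phi'\omega'$. Hence $A>0$.

If $W$ is even, uniqueness shows that $\phi'$ is even, and then that $\chi$ is even. So $B=0$.\qed

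\section{Appendix}\label{app}

\subsection{Proof of Lemma \ref{hm}}

Let $\ell=\log w$, so that $\Delta\ell=-|\nabla\ell|^2$. For any function $\rho$,
$$\dv\big(w^{-2}\nabla(w^2\rho)\big)=\Delta\rho+2\nabla\ell\cdot\nabla\rho-2|\nabla\ell|^2\rho .$$
Let $h>0$ be harmonic. For $\rho=h/w$ the first two terms cancel, which proves (a). For $\rho=\sqrt h$ the right-hand side equals
$$\rho\big(-\tfrac14|\nabla\log h|^2+\nabla\ell\cdot\nabla\log h-2|\nabla\ell|^2\big)\le0 .$$
So $w^2\sqrt h$ is also a supersolution. The operator is uniformly elliptic, because $w$ is bounded above and below. Hence the maximum principle holds for bounded solutions in subdomains of the half-plane, even if finitely many boundary points are disregarded.

To prove (b) we may take $x=0$. Let $I_0=[-1,1]$ and $I_k=\{2^{k-1}<|t|\le2^k\}$ for $k\ge1$. Put
$$\mu_k=\int_{I_k}w(t,0)\,dt,\qquad M_k=\mu_0+\dots+\mu_k .$$
Let $w_k$ be the harmonic extension of $w\mathbf 1_{I_k}$, and let $\sigma_k$ be the bounded solution with boundary values $w^2\mathbf 1_{I_k}$. Then $\sigma=\sum_k\sigma_k$, and by (a)
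\begin{equation}\label{first}
\sigma_k\le w\,w_k .
\end{equation}

\step{Step 1: the range $y\ge2^{k+1}$.}
Let $z$ lie on the half-circle $|z|=2^{k+1}$. For $|t|\le2^k$ we have $2^k\le|z-t|\le3\cdot2^k$. The Poisson formula then gives $w_k(z)\le9(\mu_k/M_k)w(z)$.

Let $h_k$ be the harmonic measure of $[-2^{k+1},2^{k+1}]$, which equals $1/2$ on this half-circle. The function $\sigma_k$ vanishes on the real axis outside $I_k$. By \eqref{first} and the maximum principle,
$$\sigma_k\le9\sqrt2\,\frac{\mu_k}{M_k}\,w^2\sqrt{h_k}\quad\text{for }|z|\ge2^{k+1}.$$
Since $h_k(0,y)\le C2^k/y$, we get
$$\int_{2^{k+1}}^\infty\frac{\sigma_k}{w^2}(0,y)\,\frac{dy}y\le C\frac{\mu_k}{M_k}.$$
Only the indices with $2^{k+1}<T$ contribute to the integral in (b), and for them $M_k\le1$. The sum of $\mu_k/M_k$ over these indices is at most $1+|\log\mu_0|$.

\step{Step 2: the range $y<2^{k+1}$.}
The interval $1\le y\le2$ contributes at most $\log2$, because $\sigma\le w^2$ by (a). If $2<y<2^{k+1}$, then $I_k\subset\{|t|\ge y/4\}$. Moreover
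$$\p_y\big(yw(0,y)\big)=\int_\R\frac{2t^2}{t^2+y^2}P_y(t)\,w(t,0)\,dt\ge\frac2{17}\int_{|t|\ge y/4}P_y(t)\,w(t,0)\,dt .$$
By \eqref{first}, for $y>2$,
$$\frac1y\sum_{k:\,2^{k+1}>y}\frac{\sigma_k}{w^2}(0,y)\le\frac{17}2\,\p_y\log\big(yw(0,y)\big).$$
The right-hand side is non-negative, and $Tw(0,T)\le C$. So its integral over $(1,T)$ is at most $C(1+|\log w(0,1)|)$. Adding the two ranges proves (b).\qed

\subsection{Proof of Lemma \ref{tail}}

We use two facts from \cite[Theorems 2.7 and 3.1]{cs}: $\phi'\le C\langle x\rangle^{-1-2s}$, and $|x|^{1+2s}E_1(x)\to C_s$ at infinity. By scaling and dominated convergence, the kernel $G=G_{\al,0}$ satisfies $|x|^{1+2s}G(x)\to C_s/\al^2$. Splitting the integral $\int G(x-y)g(y)\,dy$ at $|y|=|x|/2$ gives two properties:
\begin{itemize}
\item if $g=O(\langle x\rangle^{-\beta})$ with $0\le\beta\le1+2s$, then $G*g=O(\langle x\rangle^{-\beta})$;
\item if $g$ is bounded and $g=o(|x|^{-1-2s})$, then $|x|^{1+2s}\,G*g\to C_s\al^{-2}\int g$.
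\end{itemize}
We have $\phi'=G*g$ with $g=(\al-W''(\phi))\phi'$. Here $\al-W''(\phi)=O(\langle x\rangle^{-2s})$ and $\int g=\al$. The second property gives the behavior of $\phi'$.

Let $\Theta$ solve the homogeneous problem \eqref{corr}. Then $\Theta'=G*((\al-W''(\phi))\Theta)'$. If $\Theta'=O(\langle x\rangle^{-\beta})$ with $0\le\beta<1$, the first property gives $\Theta'=O(\langle x\rangle^{-\beta-2s})$. We start from $\beta=0$, and lower the exponent slightly if it equals $1$. After finitely many steps we find $\Theta'\in L^1$, so $\Theta$ is bounded.

Now let $\kappa=K+1$, $b=\kappa-W''(\phi)>0$ and $\tilde G=G_{\kappa,0}$, which is even. Then
$$\Theta=\tilde G*(b\Theta)+k,\qquad\phi'=\tilde G*(b\phi'),$$
for some constant $k$. Integrating the first identity against $b\phi'$ gives $k=0$. Hence $|\Theta|\le\tilde G*(b|\Theta|)$, and the same integration shows that equality holds everywhere. At $x=0$ the left-hand side vanishes, so $\Theta\equiv0$.\qed

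\subsection{Optimality of Theorem \ref{rate}}\label{sharp}\mbox{}

\step{The term $|p|$.}
Suppose that $Z=\{W=\min W\}\cap[0,1]$ has measure $\theta\in(0,1)$. Let $q$ be the slope of the wave with density $p$ and speed $0$. By Proposition \ref{P3}, the integral of $q$ over $[0,1]\setminus Z$ is at least $1/c_0$. By \eqref{mq} and the Cauchy-Schwarz inequality, $\int_Zq\ge\theta^2p$. Hence, for every $p>0$,
$$\lim_{L\to0}\frac{pL}{\Hb(p,L)}=m(p,0)\ge\frac1{c_0}+\theta^2p .$$
The number $\theta$ can be arbitrarily close to $1$.

\step{The term $|L|$.}
By Theorem \ref{exp}, applied with $p=L^2$ and both signs of $L$, it suffices to find an analytic potential satisfying \eqref{W1} with $B\ne0$. Let $e_k=x(1+x^2)^{-k}$ and, for small $\ep$,
$$w_\ep=\frac1{\pi(1+x^2)}+\ep e_3>0,\qquad\phi_\ep(x)=\int_{-\infty}^xw_\ep .$$
Modulo $1$, $\phi_\ep$ is an analytic diffeomorphism from $\R\cup\{\infty\}$ onto $\R/\Z$. The function $\I[\phi_\ep]$ is rational and vanishes at infinity. So the relation $W'(\phi_\ep)=\I[\phi_\ep]$, with $W(0)=0$, defines an analytic potential. By \eqref{anti}, it is periodic and positive outside $\Z$.

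Put $V_\ep=W''(\phi_\ep)=\I[w_\ep]/w_\ep$ and $\LL_\ep=-\I+V_\ep$. Then $V_0=1-2\pi w_0$. Differentiating the identity $-\I[x/(x^2+t)]=2\sqrt t\,x/(x^2+t)^2$ in $t$, we find
$$\LL_0e_1=e_1,\qquad\LL_0e_2=2e_3,\qquad\LL_0e_3=4e_4-e_3-\tfrac14e_2 .$$
Since $V_\ep=V_0-\ep\,\LL_0e_3/w_\ep$, we have $\al=1$, so \eqref{W1} holds. Also $c_0=2\pi+O(\ep^2)$.

The operator $\LL_\ep$ is non-negative on $L^2(\R)$. Zero is a simple isolated eigenvalue, with eigenfunction $w_\ep$. Let $\psi_\ep\perp w_\ep$ solve
$$\LL_\ep\psi_\ep=1-V_\ep-c_0w_\ep .$$
The right-hand side is orthogonal to $w_\ep$ and lies in $H^1$, so $\psi_\ep\in H^2$. Up to a translation and a multiple of $w_\ep$, we have $\chi=1+\psi_\ep$. Neither change affects $B$, so $B=-2\int w_\ep'\psi_\ep$.

Let $e=e_2-\frac14e_1$. In $L^2(\R)$, as $\ep\to0$,
$$\frac{1-V_\ep-c_0w_\ep}\ep\to\frac{\LL_0e_3}{w_0}-2\pi e_3=\pi\Big(\LL_0\big(e_2-\tfrac12e_1\big)-e\Big).$$
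Since $V_\ep\to V_0$ uniformly, $\psi_\ep/\ep\to\pi(e_2-\frac12e_1-\LL_0^{-1}e)$ in $L^2$. We have $w_0'=-2e_2/\pi$, and
$$\int e_1^2=\frac\pi2,\qquad\int e_1e_2=\frac\pi8,\qquad\int e_2^2=\frac\pi{16}.$$
Thus $e_2\perp e_2-\frac12e_1$ and $e\perp e_1$. Consequently
$$\frac B\ep\to-4\int e_2\,\LL_0^{-1}e=-4\int e\,\LL_0^{-1}e<0 ,$$
and $B\ne0$ for small $\ep\neq0$.\qed

\end{document}
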